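\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{maincor}{Corollary \ref{cor:klt}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{basic}{Basic Properties}
\newtheorem*{notation}{Notation}

\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
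\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplier ideals and tight closure]{Multiplier ideals and tight closure \\ without vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35, 14F18; Secondary 14B05}
\keywords{Multiplier ideal, tight closure, Cartier operator, modulo $p$ reduction}

\begin{abstract}
Takagi \cite{Ta} proved that the multiplier ideal of a pair $(R,\Delta)$ reduces in characteristic $p \gg 0$ to the ideal $\tau(R,\Delta)$ defined by $\Delta$-tight closure. We give a short proof of this theorem in full generality. The vanishing theorems of the earlier proofs are replaced by the observation that one fixed function annihilates the higher cohomology of the logarithmic forms on a resolution.
\end{abstract}

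\maketitle

\section*{Introduction}
Test ideals come from the tight closure theory of Hochster and Huneke \cite{HH1}, while multiplier ideals are defined by resolution of singularities. The two were identified in characteristic $p \gg 0$ by Hara \cite{Ha2} and Smith \cite{Sm} for $\mQ$-Gorenstein rings, and by Takagi for pairs. This paper gives a simpler proof of Takagi's theorem.

\begin{mainthm}[\cite{Ta}]
Suppose that $R$ is a normal local ring, essentially of finite type over a field of characteristic zero, and that $\Delta \geq 0$ is a $\mQ$-Weil divisor on $\Spec R$ with $K_R+\Delta$ $\mQ$-Cartier. In characteristic $p \gg 0$ one has
$$\tau(R,\Delta)=\cJ(\Spec R,\Delta).$$
\end{mainthm}

The difficult inclusion is $\cJ \subseteq \tau$. In \cite{Ta} it is deduced from Hara's theorem on the injectivity of Frobenius \cite{Ha1} (see also the independent work of Mehta and Srinivas \cite{MeS}). On that route one perturbs $-f^*(K_R+\Delta)$ to an ample $\mQ$-divisor on a resolution $f$, and runs an induction through the cycles and boundaries of twisted logarithmic de Rham complexes. The induction needs the Cartier isomorphisms for these complexes, a vanishing theorem of Akizuki--Nakano type for $\mQ$-divisors, and Serre vanishing uniformly in $p$. All the later proofs that we know keep this core. They include the extensions in \cite{HY} and \cite{dFDTT}, and the streamlined treatment for smooth ambient varieties in \cite[\S 4]{BHMM}, which works with the Cartier operator $C$ on top forms, as we do.

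Our argument goes as follows. An element of $\cJ$ gives a top form $\eta$, and we need a preimage of $\eta$ under $C$ which vanishes to high order. Locally there is an obvious one: if $\eta=g \dlog x_1 \wedge \dots \wedge \dlog x_n$, replace $g$ by $g^p$. An explicit formula extends these local preimages to a \v{C}ech--de Rham cocycle, so there are $n$ successive obstructions to gluing them. We make no attempt to show that the groups containing the obstructions vanish. They are killed by a fixed function $h$, simply because $f$ is proper and birational, and so gluing costs only a factor $h^n$. This loss does not depend on $p$. On the other hand, the inequalities defining $\cJ$ are strict, so passing from $g$ to $g^p$ leaves a margin proportional to $p$. For large $p$ the margin covers the loss.

Thus we need no ample divisor, no vanishing theorem of Kodaira, Akizuki--Nakano or Serre type beyond the acyclicity of affine schemes, and the Cartier operator only in top degree. Test elements and duality on the resolution are not used either. We keep the original definition of $\tau(R,\Delta)$ by finitely generated modules, and prove $\tau \subseteq \cJ$ directly from it. No result of \cite{Ta} is assumed. The proof also gives the following consequence, which was conjectured in \cite{HW}.

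\begin{maincor}[\cite{Ta}]
A pair $(R,\Delta)$ as above is klt exactly when it is of strongly F-regular type.
\end{maincor}

Several ingredients are borrowed. The cocycle is that of Deligne and Illusie \cite[proof of 2.1, and 4.2]{DI}; we construct it in full and do not quote their theorems. Trading vanishing for annihilation is a familiar device in commutative algebra, going back to Roberts \cite{Ro}. A margin of this size appears, within the method of \cite{HY}, in the estimates of Musta\c{t}\u{a} and Zhang \cite{MZ}. Studying $\tau$ through maps $R^{1/q} \to R$ follows \cite{HW}, \cite{Ta} and \cite{HT}, and the choice of parameters in Theorem \ref{thm:easy} is a variant of one used by Williams \cite{Wi}, MacCrimmon \cite{Mc}, Hara \cite{Ha2} and Takagi \cite{Ta}. What we believe to be new is the gluing with bounded loss (Lemma \ref{lem:key}) and its use in place of Hara's theorem.

\section{Preliminaries}
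\subsection{The two ideals}
Let $R$ be a normal domain with fraction field $K$, and $\Delta$ an effective $\mQ$-Weil divisor on $\Spec R$. For a $\mQ$-divisor $G$ put $R(G)=\{u \in K \mid \Div_R(u)+G \geq 0\}$. In characteristic $p$ we write $q=p^e$ and $q'=p^{e'}$. For an $R$-module $L$, the module ${}^eL$ is $L$ with $a \in R$ acting as $a^q$.

\begin{defn}[\cite{Ta}, \cite{HW}]
Assume that $R$ is F-finite of characteristic $p>0$, and put $N_q={}^eR((q-1)\Delta)$.
\begin{enumerate}
\item An element $z$ of an $R$-module $L$ belongs to $0^{*\Delta}_L$ if there is $0 \neq c \in R$ with $z \otimes c=0$ in $L \otimes_R N_q$ for all $q \gg 0$.
\item $\tau(R,\Delta)$ is the intersection of the ideals $\Ann_R(0^{*\Delta}_L)$ over all finitely generated $R$-modules $L$.
\item $(R,\Delta)$ is \textit{strongly F-regular} if for each $0 \neq c \in R$ there are $q$ and $\phi \in \Hom_R(N_q,R)$ with $\phi(c)=1$.
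\end{enumerate}
\end{defn}

\begin{defn}
Let $Y=\Spec R$ be essentially of finite type over a field of characteristic zero, with $K_Y+\Delta$ $\mQ$-Cartier. The \textit{multiplier ideal} is
$$\cJ(Y,\Delta)=H^0(X,\cO_X(\lceil K_X-f^*(K_Y+\Delta)\rceil)) \subseteq R,$$
where $f:X \to Y$ is any log resolution of the pair. The pair is \textit{klt} if this ideal is $R$.
\end{defn}

\subsection{The Cartier operator}
Let $K$ be a function field of transcendence degree $n$ over a perfect field of characteristic $p$. We use the classical Cartier operator $C:\Omega^n_K \to \Omega^n_K$ (see \cite[\S 1.3]{BK}). It is additive, kills exact forms, and satisfies $C(g^p\eta)=gC(\eta)$. Whenever $\dlog \mathbf{x}:=\frac{dx_1}{x_1} \wedge \dots \wedge \frac{dx_n}{x_n}$ is nonzero, we have for $\mathbf{a} \in \mZ^n$
$$C(\mathbf{x}^{\mathbf{a}} \dlog \mathbf{x})=
\begin{cases}
\mathbf{x}^{\mathbf{a}/p} \dlog \mathbf{x} & \text{if } \mathbf{a} \in p\mZ^n,\\
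0 & \text{otherwise.}
\end{cases}$$
If $v_P$ is the order of vanishing along a prime divisor $P$ on a normal model of $K$, then for every integer $m$,
\begin{equation}\label{eq:order}
C^e\bigl(\{\eta \mid v_P(\eta) \geq m\}\bigr)=\{\eta \mid v_P(\eta) \geq \lfloor m/q \rfloor\}.
\end{equation}
Indeed, take \'etale coordinates at the generic point of $P$, with $x_1$ a uniformizer and the others units. The forms with $v_P \geq m$ are spanned over $\cO_P^{\,q}$ by the $\mathbf{x}^{\mathbf{a}} \dlog \mathbf{x}$ with $a_1 \geq m+1$, and $\lceil (m+1)/q \rceil=\lfloor m/q \rfloor+1$.

\section{$\Delta$-tight closure and differential forms}
In this section we translate the problem into one about differential forms, and prove the inclusion $\tau \subseteq \cJ$. The characteristic $p>0$ is arbitrary.

\begin{notation}
Let $Y=\Spec B$ be a normal variety of dimension $n$ over a perfect field $\kappa$ of characteristic $p$, with function field $K$, and let $\Delta \geq 0$ be a $\mQ$-divisor on $Y$. We assume given $0 \neq \eta_0 \in \Omega^n_K$, $0 \neq h \in B$ and an integer $r \geq 1$ such that
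\begin{equation}\label{eq:setting}
K_Y:=\Div_Y(\eta_0) \geq 0, \qquad r(K_Y+\Delta)=\Div_Y(h).
\end{equation}
Let $f:X \to Y$ be proper and birational with $X$ smooth. Put
$$K_X=\Div_X(\eta_0), \qquad D=f^*(K_Y+\Delta)=\tfrac{1}{r}\Div_X(h),$$
and $J=H^0(X,\cO_X(\lceil K_X-D \rceil))$, which is a nonzero ideal of $B$. For $m \geq 0$ set
$$M_m=\{\eta \in \Omega^n_K \mid \Div_X(\eta) \geq \lfloor mD \rfloor\}.$$
\end{notation}

\begin{basic}
The first two are clear, and the third follows from \eqref{eq:order}.
\begin{enumerate}
\item[(i)] $M_1=J\eta_0$.
\item[(ii)] $M_{m+1} \subseteq M_m$ and $M_{m+r}=hM_m$.
\item[(iii)] $C^e(M_q) \subseteq M_1$.
\end{enumerate}
\end{basic}

\begin{lem}\label{lem:maps}
Let $R$ be a localization of $B$.
\begin{enumerate}
\item The $R$-linear maps $N_q \to R$ are exactly the maps $\phi_\zeta(u)=C^e(u\zeta)/\eta_0$, where $\zeta \in \Omega^n_K$ satisfies
$$\Div(\zeta) \geq qK_Y+\lfloor (q-1)\Delta \rfloor \quad \text{on } \Spec R.$$
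Every $\zeta \in M_q$ satisfies this inequality.
\item There is $0 \neq c \in B$ such that $\phi(c) \in JR$ for all $q$ and all $\phi \in \Hom_R(N_q,R)$.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)$ A map $N_q \to R$ extends to an element of $\Hom_K({}^eK,K)$. This space has dimension one over the field ${}^eK$, so it consists of the maps $\phi_\zeta$. Since $R$ is normal, the condition $\phi_\zeta(N_q) \subseteq R$ can be tested at the primes of height one, where \eqref{eq:order} turns it into the stated inequality. If $\zeta \in M_q$, then $\Div_Y(\zeta) \geq qK_Y+\lfloor q\Delta \rfloor$.

$(2)$ Take $0 \neq a \in J$ and put $c=ah$. Let $\ell=\lceil q/r \rceil$, so that
\begin{equation}\label{eq:ell}
(\ell-1)r \leq q-1 < \ell r.
\end{equation}
If $\zeta$ is as in $(1)$, then $\Div(\zeta/\eta_0) \geq \lfloor (q-1)(K_Y+\Delta) \rfloor \geq (\ell-1)\Div(h)$ on $\Spec R$. Hence $c\zeta \in h^{\ell}M_1R \subseteq M_qR$, and (iii) gives $\phi_\zeta(c) \in JR$.
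\end{proof}

To produce tight closure relations in finitely generated modules, we use a standard form of colon-capturing (cf. \cite{Ro}, \cite{HH1}).

\begin{lem}\label{lem:colon}
Let $(R,\fm)$ be a local domain essentially of finite type over a field, $x_1,\dots,x_t$ a system of parameters, and $y=x_1 \cdots x_t$. There is $0 \neq b \in R$ such that, for all $u \in R$ and $m \geq 1$,
$$[u/y^m]=0 \text{ in } H^t_\fm(R) \quad \Longrightarrow \quad bu \in (x_1^m,\dots,x_t^m).$$
\end{lem}
\begin{proof}
Write $R=S/\fp$ with $S$ regular local. By prime avoidance, $\fp$ contains a regular sequence which generates $\fp S_\fp$. The quotient $T$ of $S$ by this sequence is Cohen--Macaulay of dimension $t$, and by prime avoidance again the $x_i$ lift to a system of parameters of $T$. As $\fp T_\fp=0$, some $b \in T \setminus \fp T$ kills $\fp T$. Thus multiplication by $b$ on $R$ factors through $T$-linear maps $R \to T \to R$. The assertion follows because $T/(x_1^m,\dots,x_t^m) \to H^t_\fm(T)$ is injective.
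\end{proof}

\begin{thm}\label{thm:easy}
If $(R,\fm)$ is the localization of $B$ at a prime ideal, then $\tau(R,\Delta) \subseteq JR$.
\end{thm}
\begin{proof}
We may assume that $t=\dim R \geq 1$. Put $\omega=R(K_Y)$. Since $R$ is normal, $E_R=H^t_\fm(\omega)$ is the injective hull of $R/\fm$. The annihilator of $(0:J)_{E_R}$ is $JR$, so it is enough to show that $\tau(R,\Delta)$ kills every $\xi \in E_R$ with $J\xi=0$.

Let $c$ be as in Lemma \ref{lem:maps} (2). As $N_q$ is finitely generated and $E_R$ is injective, we have $E_R \otimes N_q \cong \Hom(\Hom(N_q,R),E_R)$. Here $\xi \otimes c$ corresponds to the map $\phi \mapsto \phi(c)\xi$, which is zero. So $\xi \otimes c=0$ for all $q$.

The ideal $\omega \cdot R(-K_Y)$ lies in no prime of height one. Choose a system of parameters $x_1,\dots,x_t$, taking $x_1$ and $x_2$ in this ideal if $t \geq 2$, and put $y=x_1 \cdots x_t$. After replacing the $x_i$ by powers, we have $\xi=[w/y]$ with $w \in \omega$. For each $i$ we can write
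$$y/x_i=\textstyle\sum_j w_{ij}u_{ij}, \qquad w_{ij} \in \omega, \quad u_{ij} \in R(-K_Y).$$
(When $t=1$ this holds because $\omega \cdot R(-K_Y)=R$.)

Let $\ell=\lceil q/r \rceil$. By \eqref{eq:ell}, the rule $v \otimes u \mapsto h^\ell v^q u$ defines a map $\omega \otimes N_q \to {}^eR$. On top local cohomology it sends $\xi \otimes c=0$ to $[ch^\ell w^q/y^q]$. Lemma \ref{lem:colon} now gives $bch^\ell w^q=\sum_i a_ix_i^q$, with $a_i \in R$ and with $b \neq 0$ independent of $q$. Multiplying by $h^{1-\ell}(hy)^q$, we get
$$bch \cdot (hyw)^q=\sum_{i,j} (hx_i^2w_{ij})^q \cdot a_iu_{ij}^qh^{1-\ell}.$$
By \eqref{eq:setting} and \eqref{eq:ell}, we have $h\omega \subseteq R$ and $u_{ij}^qh^{1-\ell} \in R((q-1)\Delta)$. So if $I$ is the ideal $h(x_1^2,\dots,x_t^2)\omega$, the class of $hyw$ lies in $0^{*\Delta}_{R/I}$. For $a \in \tau(R,\Delta)$ it follows that $ayw \in (x_1^2,\dots,x_t^2)\omega$, and therefore $a\xi=[ayw/y^2]=0$.
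\end{proof}

\section{Main Theorem}
We first set up the reduction modulo $p$. Let $R$ be a normal local ring essentially of finite type over a field $k$ of characteristic zero, and let $\Delta \geq 0$ be such that $K_R+\Delta$ is $\mQ$-Cartier. Realize $R$ as a local ring of a normal affine variety $Y=\Spec B$ of dimension $n$, small enough that some multiple $r(K_Y+\Delta)$ is principal. Multiplying a nonzero rational $n$-form by a suitable element of $B$, we obtain $\eta_0$ and $h$ satisfying \eqref{eq:setting} with $B_h$ regular.

By Hironaka's theorem there is a resolution $f:X \to Y$ which is an isomorphism over $\Spec B_h$, such that $E=\Supp \Div_X(h)=\sum E_\nu$ has simple normal crossings. Cover $X$ by finitely many \textit{charts} $U_i$. By this we mean affine open sets with \'etale coordinates $\mathbf{x}_i=(x_{i1},\dots,x_{in})$, consisting of one equation for each $E_\nu$ which meets $U_i$, together with units.

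For $a>0$ the $B$-modules $H^a(X,\Omega^b_X(\log E))$ are finitely generated and vanish when $h$ is inverted. So they are killed by some power $h^N$. Replacing $\eta_0$ by $h^N\eta_0$ and $h$ by $h^{rN+1}$, we may assume that they are killed by $h$.

Now spread out all these data over a finitely generated $\mZ$-subalgebra $A$ of $k$ (see \cite[\S 2.2]{MuS}). A statement holds \textit{in characteristic $p \gg 0$} if it holds for the local rings of the fibers over all closed points in a dense open subset of $\Spec A$. After inverting an element of $A$, the fibers of $Y$ are normal, and the fibers inherit \eqref{eq:setting}, the above properties of $f$, the charts, and the multiplicities of $h$ along $E$. By generic freeness, we may assume that $B/\cJ(Y,\Delta)$ and the cohomology of the finitely many sheaves $\Omega^b_X(\log E)$ and $\cO_X(\lceil K_X-f^*(K_Y+\Delta) \rceil)$ spread out to free $A$-modules. Their formation then commutes with base change. Finally, we may assume that $A$ is smooth over $\mZ$, and that any given finite set of primes is invertible in $A$. By smoothness, the map from $A$ to the residue field $\kappa$ of a closed point lifts to the ring $W_2(\kappa)$ of Witt vectors of length two.

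Fix such a closed point. From now on $Y=\Spec B$ denotes a connected component of the fiber, and $X$, $E$, $\Delta$, $\eta_0$, $h$ denote the corresponding reductions. We are in the situation of Section 2, the ideal $J$ is the reduction of the multiplier ideal, and $X \setminus E=\Spec B_h$. Moreover:
\begin{enumerate}
\item[(a)] $X$, the divisors $E_\nu$ and the charts lift to a smooth $W_2(\kappa)$-scheme $\widetilde{X}$, divisors $\widetilde{E}_\nu$, and charts for them;
\item[(b)] $h \cdot H^a(X,\Omega^b_X(\log E))=0$ for all $a>0$ and all $b$;
\item[(c)] $p>n$ and $pE \geq (n+2)\,r \Div_X(h)$.
\end{enumerate}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $\ell \geq 0$ be an integer, and let $\eta \in \Omega^n_K$ satisfy
$$p(\Div_X(\eta)+E) \geq (\ell+n)\Div_X(h).$$
Then $\eta=C(\zeta)$ for some $\zeta \in \Omega^n_K$ with $\Div_X(\zeta)+E \geq \ell \Div_X(h)$.
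\end{lem}
\begin{proof}
Write $\eta=g_i \dlog \mathbf{x}_i$. Then $C(g_i^p \dlog \mathbf{x}_i)=\eta$, and the hypothesis says that $g_i^p \in h^{\ell+n}\cO_X(U_i)$. We shall glue the forms $g_i^p \dlog \mathbf{x}_i$ after changing them by exact forms.

Let $\cA^{a,b}$ be the group of families $(\alpha_{i_0 \dots i_a})$ of rational $b$-forms, indexed by $(a+1)$-tuples of charts, and let $\partial$ be the \v{C}ech differential. Then $\cA=\bigoplus \cA^{a,b}$ is the usual \v{C}ech--de Rham differential graded algebra, with differential $\bd=\partial+(-1)^ad$ and product
$$(\alpha\beta)_{i_0 \dots i_{a+a'}}=(-1)^{ba'}\alpha_{i_0 \dots i_a} \wedge \beta_{i_a \dots i_{a+a'}} \qquad (\alpha \in \cA^{a,b},\ \beta \in \cA^{a',b'}).$$
We regard a rational $b$-form as a constant family in $\cA^{0,b}$.

(Step 1) \textit{The cocycle of Deligne and Illusie.} Since the coordinates are \'etale, the lifted chart $\widetilde{U}_i$ has a unique lift $F_i$ of Frobenius which is compatible with the Frobenius of $W_2(\kappa)$ and raises each coordinate to its $p$-th power. For $x \in K$, choose a lift $\tilde{x}$ in the local ring of the generic point of $\widetilde{X}$, and define $\delta(\tilde{x})=(\delta_i(\tilde{x}))_i \in \cA^{0,0}$ by
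$$F_i(\tilde{x})=\tilde{x}^p+p\,\delta_i(\tilde{x}).$$
Let $Q(x,y)$ be the integral polynomial $((x+y)^p-x^p-y^p)/p$. As the $F_i$ are ring homomorphisms,
\begin{gather*}
\delta(\tilde{x}+p\tilde{y})=\delta(\tilde{x})+y^p, \qquad
\delta(\tilde{x}+\tilde{y})=\delta(\tilde{x})+\delta(\tilde{y})-Q(x,y),\\
\delta(\tilde{x}\tilde{y})=x^p\delta(\tilde{y})+y^p\delta(\tilde{x}).
\end{gather*}
These three identities show, in turn, that the cocycle $x^{p-1}dx+\bd\delta(\tilde{x})$ depends only on $x$, is additive in $x$, and obeys the Leibniz rule when $K$ acts on $\cA$ through $p$-th powers. Hence there is an additive map $\theta$ from $\Omega^1_K$ to the cocycles of degree one such that
$$\theta(g\,dx)=g^p\bigl(x^{p-1}dx+\bd\delta(\tilde{x})\bigr).$$
Since $p>n$, the formula
$$\Theta(\alpha_1 \wedge \dots \wedge \alpha_n)=\frac{1}{n!}\sum_{\sigma \in S_n}\sgn(\sigma)\,\theta(\alpha_{\sigma(1)}) \cdots \theta(\alpha_{\sigma(n)})$$
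defines a map $\Theta$ from $\Omega^n_K$ to the cocycles of degree $n$, with $\Theta(g\alpha)=g^p\Theta(\alpha)$.

(Step 2) \textit{Its components.} Put $\cF^b_m=h^{\ell+m}\Omega^b_X(\log E)$. Since $dh/h$ is a logarithmic form, $d\cF^b_m \subseteq \cF^{b+1}_m$. Say that $\alpha \in \cA$ \textit{has values in $\cF_m$} if each $\alpha_{i_0 \dots i_a}$ is a section of $\cF^\bullet_m$ over $U_{i_0} \cap \dots \cap U_{i_a}$. We claim that
\begin{equation}\label{eq:components}
\Theta(\eta)_i=g_i^p \dlog \mathbf{x}_i, \quad \text{and} \quad \Theta(\eta) \text{ has values in } \cF_n.
\end{equation}
Let $\tilde{x}$ be a coordinate of $\widetilde{U}_i$ and put $\lambda_j=\delta_j(\tilde{x})/x^p$. Then $\lambda_i=0$, and
$$\theta(\dlog x)_j=\dlog x+d\lambda_j, \qquad \theta(\dlog x)_{jj'}=\lambda_{j'}-\lambda_j.$$
On $\widetilde{U}_i \cap \widetilde{U}_j$, the function $\tilde{x}$ is either a unit $\tilde{u}$, or a unit $\tilde{u}$ times a coordinate of $\widetilde{U}_j$. In both cases $\lambda_j=\delta_j(\tilde{u})/u^p$, which is regular on $U_i \cap U_j$. It follows that $\Theta(\dlog \mathbf{x}_i)_i=\dlog \mathbf{x}_i$, and that $\Theta(\dlog \mathbf{x}_i)_{i\,i_1 \dots i_a}$ is a logarithmic form on $U_i \cap U_{i_1} \cap \dots \cap U_{i_a}$. As $\Theta(\eta)=g_i^p\,\Theta(\dlog \mathbf{x}_i)$ for every $i$, this proves \eqref{eq:components}.

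(Step 3) \textit{Gluing.} Let $1 \leq m \leq n$. Suppose that $\alpha$ is a cocycle of total degree $n$ with values in $\cF_m$, whose components of \v{C}ech degree greater than $m$ are zero. Its component of \v{C}ech degree $m$ is then a \v{C}ech cocycle of the sheaf $\cF^{n-m}_m$. The map
$$H^m(X,\cF^{n-m}_m) \to H^m(X,\cF^{n-m}_{m-1})$$
is identified with multiplication by $h$ on $H^m(X,\Omega^{n-m}_X(\log E))$, and so is zero by (b). Thus that component equals $\partial\beta$ for some $\beta \in \cA^{m-1,n-m}$ with values in $\cF_{m-1}$. The cocycle $\alpha-\bd\beta$ satisfies our assumptions with $m-1$ in place of $m$.

Start with $\alpha=\Theta(\eta)$ and $m=n$. After $n$ steps we reach a cocycle in $\cA^{0,n}$ with values in $\cF_0$, that is, a global section $\zeta$ of $h^\ell\Omega^n_X(\log E)$. The components of \v{C}ech degree zero have changed only by exact forms. Hence $C(\zeta)=C(g_i^p \dlog \mathbf{x}_i)=\eta$.
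\end{proof}

\begin{prop}\label{prop:onto}
\begin{enumerate}
\item $M_m \subseteq C(M_{pm+1})$ for every $m \geq 0$.
\item If $0 \neq c \in B$, then $M_1 \subseteq C^e(cM_q)$ for all $q=p^e \gg 0$.
\end{enumerate}
\end{prop}
\begin{proof}
$(1)$ Let $\eta \in M_m$. The divisor $mD$ is supported on $E$ and has coefficients in $\frac{1}{r}\mZ$, so $\Div_X(\eta)+E \geq mD+\frac{1}{r}E$. By (c),
$$p(\Div_X(\eta)+E) \geq \Bigl(\frac{pm}{r}+n+2\Bigr)\Div_X(h).$$
Lemma \ref{lem:key} with $\ell=\lfloor pm/r \rfloor+2$ gives $\eta=C(\zeta)$, where
$$\Div_X(\zeta) \geq (\ell-1)\Div_X(h) \geq (pm+1)D.$$

$(2)$ Applying $(1)$ repeatedly, we get
$$M_1 \subseteq C^e(M_{1+p+\dots+p^e}) \subseteq C^e(M_{q+e}).$$
The F-finite regular ring $B_h$ is strongly F-regular \cite[Theorem 3.1]{HH2}. So by Lemma \ref{lem:maps} (1) there are $q'$ and an $n$-form $\beta$, regular on $X \setminus E$, with $C^{e'}(c\beta)=\eta_0$. For $\eta \in M_{q+e}$ put $\zeta=(\eta/\eta_0)^{q'}\beta$. Then $C^{e'}(c\zeta)=\eta$ and
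$$\Div_X(\zeta) \geq qq'D+\bigl(eq'D+\Div_X(\beta)-q'(K_X+E)\bigr).$$
The negative part of the fixed divisor $\Div_X(\beta)-q'(K_X+E)$ is supported on $E=\Supp D$. Hence the divisor in parentheses is effective for all $e \gg 0$, and then $\zeta \in M_{qq'}$. Thus $M_1 \subseteq C^{e+e'}(cM_{qq'})$ for all $e \gg 0$.
\end{proof}

\begin{thm}[\cite{Ta}]\label{thm:main}
Suppose that $R$ is a normal local ring, essentially of finite type over a field of characteristic zero, and that $\Delta \geq 0$ is a $\mQ$-Weil divisor on $\Spec R$ with $K_R+\Delta$ $\mQ$-Cartier. In characteristic $p \gg 0$ one has
$$\tau(R,\Delta)=\cJ(\Spec R,\Delta).$$
\end{thm}
\begin{proof}
Reduce modulo $p$ as above, and let $R$ now denote the localization of $B$ at any prime ideal. Theorem \ref{thm:easy} gives $\tau(R,\Delta) \subseteq JR$.

Conversely, let $a \in J$, let $L$ be an $R$-module, and let $z \in 0^{*\Delta}_L$. Clearing a denominator, we find $0 \neq c \in B$ with $z \otimes c=0$ in $L \otimes N_q$ for all $q \gg 0$. For large $q$, Proposition \ref{prop:onto} gives $\zeta \in M_q$ with $C^e(c\zeta)=a\eta_0$. By Lemma \ref{lem:maps} (1), $\phi_\zeta$ is an $R$-linear map $N_q \to R$, and it sends $c$ to $a$. Applying $\mathrm{id}_L \otimes \phi_\zeta$ to $z \otimes c$, we obtain $az=0$. Hence $JR \subseteq \tau(R,\Delta)$.
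\end{proof}

\begin{rem}
The module $L$ in this proof is arbitrary. So the theorem also holds if $\tau(R,\Delta)$ is defined using all $R$-modules, that is, for the big test ideal.
\end{rem}

A local pair in characteristic zero is of \textit{strongly F-regular type} if, for $Y$ small enough, the general closed fibers of a model of $(Y,\Delta)$ are strongly F-regular.

\begin{cor}[\cite{Ta}]\label{cor:klt}
A pair $(R,\Delta)$ as in Theorem \ref{thm:main} is klt exactly when it is of strongly F-regular type.
\end{cor}
\begin{proof}
The pair is klt if and only if, for $Y$ small enough, $J=B$ on the general closed fibers. If $J=B$, then Proposition \ref{prop:onto} (2) and Lemma \ref{lem:maps} (1) give, for each $c \neq 0$, a map $N_q \to B$ sending $c$ to $1$. Conversely, if $(B,\Delta)$ is strongly F-regular, such a map exists for the element $c$ of Lemma \ref{lem:maps} (2), and so $1 \in J$.
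\end{proof}

\end{document}
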